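\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label={(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uno}{\mathbf{1}}
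\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\cofib}{\mathsf{cofib}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}

\title{Spherical twists and algebraic integers over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It has long been known that one cannot adjoin $\sqrt{-1}$ to the sphere spectrum, and the usual way to adjoin an algebraic integer is to invert the ramified primes first. In this paper, we ask which algebraic integers can be adjoined, as associative ring spectra, without inverting anything. We show that if $\ZZ[\theta]$ is the ring of integers of a number field, then $\ZZ[m\theta]$ lifts to the sphere spectrum if and only if every ramified prime divides $m$.

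In degree two, this classifies all quadratic rings that lift: for instance, $\bS[2i]$ and $\bS[\sqrt{-27}]$ exist. Degree two is also the critical case, where our obstruction-theoretic estimate is not enough. We complete the argument by viewing an algebra of rank two as a spherical adjunction and performing Galois descent along its twist.

Along the way, we show that for every finite $n$, every number field contains an order that lifts to an $\EE_n$-ring.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Higher algebra replaces the integers by the sphere spectrum $\bS$, and one of its basic problems is to decide which ordinary rings are defined over this deeper base. \'Etale algebras always are \cite[Theorem 7.5.0.6]{HA}. But by Minkowski's theorem every number field other than $\QQ$ is ramified somewhere, and accordingly $\bS$ has no connected Galois extensions \cite{Rog}. Schw\"anzl, Vogt and Waldhausen \cite{SVW} took up the problem of adjoining roots of unity to ring spectra. They solved it after inverting the ramified primes, and showed that the Gaussian integers themselves do not lift.

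This leaves open whether $\bS$ admits any finite extension at all which is rationally a number field other than $\QQ$, and if so, which ones. For commutative ring spectra, power operations impose severe restrictions. For associative ring spectra those restrictions are absent, but there is an infinite sequence of obstructions involving the stable homotopy groups of spheres.

In this paper, we answer the associative question for all quadratic rings, and in every degree for the orders generated by a multiple of a generator of the ring of integers. The idea that completes the classification comes from the work of Gammage, Hilburn and Mazel-Gee on perverse schobers \cite{GHM}. They study an algebra through its ideal, and when that ideal is invertible they exploit the resulting spherical twist as a symmetry whose invariants can be taken. An algebra of rank two has an invertible ideal, and we will see that its twist is Galois conjugation.

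In \S\ref{subsec:overview}, we state our results and outline the proofs. In \S\ref{subsec:context}, we describe what we take from earlier work and what remains open.

\subsection{Mathematical overview}\label{subsec:overview}

\begin{definition}
Let $B$ be a ring whose additive group is free of finite rank. An \bit{$\EE_n$-lift} of $B$ is an $\EE_n$-ring $A$ whose underlying spectrum is a finite sum of copies of $\bS$, together with a ring isomorphism $\pi_0A\cong B$.\footnote{By the Hurewicz theorem, it is the same to ask for a connective $\EE_n$-ring $A$ with $\ZZ\otimes A\simeq B$.} We say that $B$ \bit{lifts} if it has an $\EE_1$-lift. We use the same terms for finite free $\ZZ_p$-algebras, replacing spectra by modules over the $p$-complete sphere $\bS_p$.
\end{definition}

Fix a monic polynomial $g\in\ZZ[t]$ of degree $d\geq1$ with discriminant $\Delta\neq0$, and write $\theta$ for the class of $t$ in $\ZZ[t]/(g)$. For an integer $m\geq 1$, consider the subring $\ZZ[m\theta]\subseteq\ZZ[\theta]$.

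\begin{mainthm}[Theorem \ref{thm:main}]\label{A}
If every prime dividing $\Delta$ also divides $m$, then $\ZZ[m\theta]$ lifts. If $\ZZ[\theta]$ is integrally closed, then the converse holds as well.
\end{mainthm}

\begin{example}
For a root of unity $\zeta$, the ring $\ZZ[m\zeta]$ lifts if and only if $m$ is divisible by every prime that ramifies in $\QQ(\zeta)$. Thus there are associative ring spectra $\bS[p\zeta_{p^k}]$ for all primes $p$ and all $k\geq1$.
\end{example}

A \bit{quadratic ring} is a ring whose additive group is free of rank two. It is determined by its discriminant $D$. If $D\neq0$, then $D=m^2D_0$ for a unique $m\geq 1$ and fundamental discriminant $D_0$, where we allow $D_0=1$.

\begin{mainthm}[Corollary \ref{cor:quadratic}]\label{B}
A quadratic ring lifts if and only if either $D=0$ or every prime dividing $D_0$ also divides $m$. In particular, $\ZZ[x]/(x^2-c)$ lifts if and only if $c\equiv0,1\pmod 4$ and no odd prime divides $c$ exactly once.
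\end{mainthm}

We construct lifts one prime at a time. Suppose that $f\in\ZZ_p[x]$ is monic of degree $d$ and that its roots have valuation at least $v$. We filter the polynomial ring over the sphere so that $p$ has weight $1$ and $x$ has weight $v$. Once $dv\geq3$, the obstructions to a ring structure on the cofiber of $f$ lie beyond the Adams vanishing line. This handles every prime dividing $m$, with one exception: $d=2$, and $p$ divides $m$ exactly once but does not divide $\Delta$.

In the exceptional case, $\ZZ_p[m\theta]$ consists of two copies of $\ZZ_p$ glued along $\FF_p$, or of a Galois-twisted form of this ring. The untwisted form has a simple lift, but its construction treats the two branches asymmetrically. To descend, we need an automorphism exchanging them. It turns out that one always exists.

\begin{mainthm}[Proposition \ref{prop:twist}]\label{C}
Let $R$ be a commutative ring spectrum, and let $A$ be an associative $R$-algebra which is free on $1$ and $x\in\pi_0A$, with $x^2=bx+c$. Then the adjunction $\Mod_R\rightleftarrows\Mod_A$ is spherical. Up to a shift, its twist on $\Mod_A$ is induced by an $R$-algebra automorphism $\sigma$ of $A$ with $\sigma(x)=b-x$.
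\end{mainthm}

Enlarging $m$ buys any finite amount of commutativity, though not all of it.

\begin{mainthm}[Theorem \ref{thm:En} and Proposition \ref{prop:Einfty}]\label{D}
If $d\cdot v_p(m)\geq\frac32(n+1)$ for every prime $p$ dividing $m\Delta$, then $\ZZ[m\theta]$ has an $\EE_n$-lift. In particular, every number field contains an order with an $\EE_n$-lift, for each finite $n$. By contrast, no order in a Galois number field other than $\QQ$ has an $\EE_\infty$-lift.
\end{mainthm}

\subsection{Adjoining roots to ring spectra}\label{subsec:context}

The literature following \cite{SVW} has two strands. On the positive side, Lawson \cite{Law} adjoins roots of suitably strict units. On the negative side, Devalapurkar \cite{Dev} obstructs roots of unity in $K(n)$-local commutative rings, and Szafarczyk \cite{Sza} has recently studied obstructions to lifting schemes to spectral schemes. We know of no earlier lift, even an associative one, of an order in a number field other than $\QQ$.

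The closest earlier work in method is Burklund's construction of multiplicative structures on Moore spectra \cite{Bur}; see \cite{Wil} for a recent continuation. We use his obstruction theory, and the strategy of placing its obstructions beyond the Adams vanishing line is also his. What we add in \S\ref{sec:filtered} is to run that strategy over a polynomial ring whose variable has a fractional weight.

Spherical adjunctions are due to Anno and Logvinenko \cite{AL}, and spherical monads are studied in \cite{Chr}. The role of the ideal, and the treatment of the twist as a symmetry, are taken from \cite[Theorem E, \S2.2, \S3.3]{GHM}. We need these ideas only for algebras of rank two, where we verify everything directly.

We claim no originality for the methods behind our two negative statements. The converse in Theorem \ref{A} follows \cite{SVW} in using topological Hochschild homology, and the last assertion of Theorem \ref{D} is a standard use of $K(1)$-local power operations.

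\begin{remark}
We do not classify all orders that lift. For example, our results say nothing about $\ZZ_p[x]/(x^3-p^2)$. Nor do we claim that the bound in Theorem \ref{D} is sharp.
\end{remark}

\subsection{Notation and conventions}

We work with $\infty$-categories throughout, and identify ordinary rings with discrete ring spectra. An undecorated $\otimes$ between spectra is taken over $\bS$. The valuation $v_p$ on $\overline{\QQ}_p$ is normalized by $v_p(p)=1$. We write $W:=W(\overline{\FF}_p)$ for the Witt vectors and $\varphi$ for their Frobenius automorphism.

\section{Algebras of rank two}

In this section, we lift the quadratic $\ZZ_p$-algebras that the estimate of \S\ref{sec:filtered} does not reach. The main result is Corollary \ref{cor:critical}.

\subsection{Ideals and twists}

\begin{definition}
Let $R$ be a commutative ring spectrum. An associative $R$-algebra $A$ has \bit{rank two} if there is an element $x\in\pi_0A$ such that $(1,x):R\oplus R\to A$ is an equivalence. We then have $x^2=bx+c$ for some $b,c\in\pi_0R$. We refer to the involution $x\mapsto b-x$ of the $\pi_0R$-algebra $\pi_0A$ as \bit{conjugation}.
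\end{definition}

Recall that an adjunction $F\dashv G$ of stable categories is \bit{spherical} if both of its \bit{twists}, $\fib(\id\to GF)$ and $\cofib(FG\to\id)$, are invertible.

\begin{observation}\label{obs:twists}
Let $A$ have rank two. For the free/forgetful adjunction $\Mod_R\rightleftarrows\Mod_A$, the two twists are given by tensoring with
\[
I:=\fib(R\longrightarrow A)
\qquad\text{and}\qquad
\Sigma J,\quad\text{where } J:=\fib(A\otimes_RA\longrightarrow A)~.
\]
Here $J$ is an $A$-bimodule. The ideal $I\simeq\Sigma^{-1}R$ is evidently invertible.
\end{observation}

\begin{proposition}\label{prop:twist}
Let $A$ be an $R$-algebra of rank two. There is an automorphism $\sigma$ of the associative $R$-algebra $A$ which induces conjugation on $\pi_0A$, such that $J$ is the bimodule $A$ with its right action twisted by $\sigma$. In particular, the adjunction $\Mod_R\rightleftarrows\Mod_A$ is spherical.
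\end{proposition}

\begin{proof}
As a left $\pi_*A$-module, $\pi_*(A\otimes_RA)$ is free on the elements
\[
1\otimes1\qquad\text{and}\qquad\omega:=x\otimes1-1\otimes x~.
\]
Multiplication carries these to $1$ and $0$, respectively. Hence $\pi_*J$ is free on $\omega$, and $\omega$ determines an equivalence $A\simeq J$ of left $A$-modules. The right action on $J$ is now encoded by a morphism of $R$-algebras
\[
\sigma:A\longrightarrow\End_A(J)^\op\simeq\End_A(A)^\op\simeq A~,
\]
which on homotopy groups is characterized by the formula $\omega\cdot a=\sigma(a)\cdot\omega$. We compute that
\[
\omega\cdot x
=x\otimes x-1\otimes(bx+c)
=(bx-x^2)\otimes1-(b-x)\otimes x
=(b-x)\cdot\omega~.
\]
So $\sigma(x)=b-x$. Thus $\sigma$ carries the basis $(1,x)$ to another basis, and is an equivalence. It follows that $J$ is invertible, and we conclude by Observation \ref{obs:twists}.
\end{proof}

\subsection{The split case}

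The ring $\ZZ[x]/(x^2-mx)$ is the fiber product $\ZZ\times_{\ZZ/m}\ZZ$. We cannot lift it by forming the analogous fiber product of spectra, since $\bS/m$ need not be a ring. Instead, we use that any morphism to the unit object behaves as a one-sided ideal.

\begin{lemma}\label{lem:split}
For every integer $m$, the ring $\ZZ[x]/(x^2-mx)$ lifts.
\end{lemma}

\begin{proof}
We use the category of $S$-modules of \cite{EKMM}, in which every object is fibrant. Let $N$ be a cofibrant model of the sphere, and let $u:N\to S$ be a point-set map of degree $m$. Define
\[
\mu:N\wedge N\xrightarrow{\;u\wedge\id\;}S\wedge N\cong N~.
\]
Both $\mu\circ(\mu\wedge\id)$ and $\mu\circ(\id\wedge\mu)$ are equal to $u\wedge u\wedge\id$. So $N$ is a strictly associative nonunital algebra, and $S\vee N$ is an $S$-algebra. Its underlying spectrum is $\bS\oplus\bS$. Because $N$ is cofibrant, $N\wedge N$ is the derived smash product, and so the generator $x\in\pi_0N$ satisfies $x^2=mx$.
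\end{proof}

\subsection{Descent along the twist}

\begin{notation}
By \cite[Theorem 7.5.0.6]{HA}, the \'etale $\ZZ_p$-algebras $W(\FF_{p^k})$ lift functorially to commutative $\bS_p$-algebras. We write $\bS_W$ for the $p$-completion of their colimit. We have $\pi_*\bS_W\cong\pi_*\bS_p\otimes_{\ZZ_p}W$, and $\varphi$ lifts to an $\bS_p$-algebra automorphism of $\bS_W$.

Given a quadratic $\ZZ_p$-algebra $B$, we write $B_W:=B\otimes_{\ZZ_p}W$. We write $\rho$ for the automorphism of $B_W$ acting by conjugation on $B$ and by $\varphi$ on $W$, and $B'\subseteq B_W$ for its ring of invariants.
\end{notation}

\begin{proposition}\label{prop:descent}
If a quadratic $\ZZ_p$-algebra $B$ lifts, then so does $B'$.
\end{proposition}

\begin{proof}
We first note that $\rho^2=\id\otimes\varphi^2$. The endomorphism $1-\varphi^2$ of $W$ has kernel $W(\FF_{p^2})$. It is surjective, because it is surjective modulo $p$ and $W$ is $p$-complete. It follows that $B'\subseteq B\otimes_{\ZZ_p}W(\FF_{p^2})$ is a finite free $\ZZ_p$-module. Moreover, $1-\rho$ is surjective, since $(1-\rho)(1+\rho)=1-\rho^2$. We thus have an exact sequence of flat $\ZZ_p$-modules
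\begin{equation}\label{eq:lang}
0\longrightarrow B'\longrightarrow B_W\xrightarrow{\;1-\rho\;}B_W\longrightarrow0~.
\end{equation}

Now let $A$ be a lift of $B$. It has rank two over $\bS_p$, so Proposition \ref{prop:twist} provides an automorphism $\sigma$. Put $A_W:=A\otimes_{\bS_p}\bS_W$, and let $A'$ be the equalizer of $\id$ and $\sigma\otimes\varphi$ in the category of associative $\bS_p$-algebras. Its underlying module is the fiber of $1-\sigma\otimes\varphi$.

We have $\pi_*A_W\cong\pi_*\bS_p\otimes_{\ZZ_p}B_W$. The automorphism $\sigma\otimes\varphi$ is $\bS_p$-linear and acts by $\rho$ on $\pi_0$, so it acts on these groups by $\id\otimes\rho$. By flatness, the sequence \eqref{eq:lang} stays exact after tensoring with $\pi_*\bS_p$. Therefore
\[
\pi_*A'\cong\pi_*\bS_p\otimes_{\ZZ_p}B'~,
\]
and the ring homomorphism $\pi_0A'\to B_W$ is an isomorphism onto $B'$. A basis of $B'$ now exhibits $A'$ as a finite free $\bS_p$-module.
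\end{proof}

\begin{remark}
We have not shown that $\sigma$ extends to a coherent action of $\ZZ/2$. This is why we descend from $\overline{\FF}_p$ rather than from $\FF_{p^2}$: an action of $\ZZ$ requires nothing beyond a single automorphism.
\end{remark}

\begin{corollary}\label{cor:critical}
For every \'etale $\ZZ_p$-algebra $\cO$ of rank two, the ring $\ZZ_p+p\cO$ lifts.
\end{corollary}

\begin{proof}
There are two such algebras. For $\cO=\ZZ_p\times\ZZ_p$, the ring $B:=\ZZ_p+p\cO$ is isomorphic to $\ZZ_p[x]/(x^2-px)$ via $x\mapsto(p,0)$. It lifts by Lemma \ref{lem:split} and base change to $\bS_p$.

For this $B$, conjugation exchanges the two factors, so that
\[
B_W=\{(y,z)\in W\times W: y\equiv z \bmod p\}
\qquad\text{and}\qquad
\rho(y,z)=(\varphi z,\varphi y)~.
\]
Projection to the first factor identifies $B'$ with the ring of those $y\in W(\FF_{p^2})$ such that $y\equiv\varphi y\bmod p$. This ring is $\ZZ_p+pW(\FF_{p^2})$. So the remaining case $\cO=W(\FF_{p^2})$ follows from Proposition \ref{prop:descent}.
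\end{proof}

\section{Filtered polynomial rings}\label{sec:filtered}

We now lift the rings $\ZZ_p[x]/(f)$ for which the roots of $f$ are sufficiently divisible by $p$ (Theorem \ref{thm:local}).

\subsection{Obstructions and vanishing}

We use Burklund's obstruction theory in the following form.\footnote{In \cite{Bur}, the obstructions have sources $\Sigma^{-2-n-e}(\Sigma^{n+1}X)^{\otimes k}$ with $0\leq e\leq(n-1)(k-1)$, which gives the stated range for $j$. The standing assumption there, that the tensor powers of $X$ are compact generators, is arranged by \cite[Remark 1.6]{Bur}.}

\begin{theorem}[{\cite[Proposition 2.4 and Corollary 2.7]{Bur}}]\label{thm:burklund}
Let $\cC$ be a stable presentably symmetric monoidal category, let $r:X\to\uno$ be a morphism in $\cC$, and let $n\geq1$. Suppose that
\[
[\Sigma^jX^{\otimes k},\cofib(r)]=0
\qquad\text{for all } k\geq2 \text{ and } 2k-3\leq j\leq(n+1)(k-1)-1~.
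\]
Then $\cofib(r)$ admits an $\EE_n$-algebra structure whose unit is the canonical morphism $\uno\to\cofib(r)$.
\end{theorem}

\begin{notation}
We write $\Fil$ for the category of decreasing $\QQ$-indexed filtered spectra $Y=(Y^t)_{t\in\QQ}$, with its Day convolution product. We write $Y(a)$ for the shift given by $Y(a)^t:=Y^{t-a}$. The unit is denoted by $\bS(0)$, so that $\bS(a)$ corepresents $Y\mapsto Y^a$. The \bit{realization} $|Y|:=\operatorname{colim}_{t\to-\infty}Y^t$ is a symmetric monoidal colimit-preserving functor $\Fil\to\Sp$.
\end{notation}

The second input is a filtration of the sphere, whose construction we recall in Appendix \ref{app}.

\begin{lemma}\label{lem:gamma}
There is a commutative algebra $\Gamma$ in $\Fil$, with $\Gamma^t\simeq|\Gamma|\simeq\bS_p$ for all $t\leq0$, which has the following properties.
\begin{enumerate}
\item For $t\geq0$, every $a\in\ZZ_p$ with $v_p(a)\geq t$ lifts to $\pi_0\Gamma^t$.
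\item We have $\pi_j\Gamma^t=0$ whenever $j\geq1$ and $t>\frac32(j+1)$.
\end{enumerate}
\end{lemma}

\subsection{Polynomials with divisible roots}

\begin{theorem}\label{thm:local}
Let $f\in\ZZ_p[x]$ be monic of degree $d\geq1$, let $n\geq1$, and put $v:=\frac{3(n+1)}{2d}$. If every root of $f$ in $\overline{\QQ}_p$ has valuation at least $v$, then $\ZZ_p[x]/(f)$ has an $\EE_n$-lift.
\end{theorem}

\begin{proof}
We begin by constructing a filtered version of the quotient. The assignment $i\mapsto\bS(iv)$ is a symmetric monoidal functor from the discrete monoid $\mathbb{N}$ to $\Fil$, so its colimit is a commutative algebra. Tensoring with $\Gamma$, we obtain a commutative algebra
\[
\Gamma[x]:=\bigoplus_{i\geq0}\Gamma(iv)\cdot x^i~,
\qquad\text{with realization}\qquad
\bS_p[x]:=\bS_p\otimes\Sigma^\infty_+\mathbb{N}~.
\]

Write $f=x^d+\sum_{i<d}a_ix^i$. Up to sign, $a_i$ is an elementary symmetric function of degree $d-i$ in the roots, so $v_p(a_i)\geq(d-i)v$. By Lemma \ref{lem:gamma}(1), we may lift $a_i$ to $\tilde a_i\in\pi_0\Gamma^{(d-i)v}$. Then $\tilde f:=x^d+\sum_{i<d}\tilde a_ix^i$ is an element of $\pi_0(\Gamma[x]^{dv})$, that is, a morphism of $\Gamma[x]$-modules
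\[
\tilde f:\Gamma[x](dv)\longrightarrow\Gamma[x]~.
\]
Let $Q$ be its cofiber. We claim that the composite
\begin{equation}\label{eq:basis}
\bigoplus_{i<d}\Gamma(iv)\cdot x^i\longrightarrow\Gamma[x]\longrightarrow Q
\end{equation}
is an equivalence of $\Gamma$-modules. Indeed, for each $N\geq d$, the elements $1,\ldots,x^{d-1},\tilde f,\ldots,x^{N-d}\tilde f$ are expressed in terms of $1,\ldots,x^N$ by a unitriangular matrix. They therefore form a basis of $\bigoplus_{i\leq N}\Gamma(iv)\cdot x^i$, and the claim follows by taking the colimit over $N$.

We now apply Theorem \ref{thm:burklund} to $\tilde f$ in the category of $\Gamma[x]$-modules. Fix $k\geq2$ and $2k-3\leq j\leq(n+1)(k-1)-1$, and note that $j\geq1$. By \eqref{eq:basis}, the relevant group is
\[
[\Sigma^j\Gamma[x](kdv),Q]
\cong\pi_j(Q^{kdv})
\cong\bigoplus_{i<d}\pi_j\Gamma^{(kd-i)v}~.
\]
For every $i<d$, we have
\[
(kd-i)v>(k-1)dv=\tfrac32(n+1)(k-1)\geq\tfrac32(j+1)~.
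\]
So the group vanishes by Lemma \ref{lem:gamma}(2), and $Q$ is an $\EE_n$-algebra in $\Gamma[x]$-modules.

Its realization $|Q|$ is an $\EE_n$-algebra in $\bS_p[x]$-modules, whose underlying module is the cofiber of $f$. By \eqref{eq:basis}, it is free of rank $d$ over $\bS_p$. The unit induces a surjective ring homomorphism $\ZZ_p[x]\to\pi_0|Q|$ with kernel $(f)$. Hence $|Q|$ is the required lift.
\end{proof}

\section{Orders in number fields}

We now assemble the local constructions, prove the obstruction that makes them sharp, and deduce the results stated in the introduction. Throughout, $g$, $d$, $\Delta$, $\theta$ and $m$ are as in \S\ref{subsec:overview}.

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $B$ be a commutative ring whose additive group is free of finite rank, and let $n\geq 1$. If $B\otimes\ZZ_p$ has an $\EE_n$-lift for every prime $p$, then $B$ has an $\EE_n$-lift.
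\end{lemma}

\begin{proof}
Let $P$ be the product of such lifts over all primes. Then $\pi_0P\cong B\otimes\widehat{\ZZ}$. For $i>0$ the group $\pi_i\bS$ is finite, so $\pi_iP\cong\pi_i\bS\otimes B$ is finite as well. Hence $P\otimes\QQ$ is the discrete ring $B\otimes\widehat{\ZZ}\otimes\QQ$, and we may form the pullback of $\EE_n$-rings
\[
A:=P\times_{P\otimes\QQ}(B\otimes\QQ)~.
\]
The difference map $\widehat{\ZZ}\oplus\QQ\to\widehat{\ZZ}\otimes\QQ$ is surjective with kernel $\ZZ$. It follows that $A$ is connective, that $\pi_0A\cong B$ as rings, and that $\pi_iA\cong\pi_iP$ for $i>0$. So a basis of $B$ defines an equivalence from a finite sum of copies of $\bS$ to $A$.
\end{proof}

\begin{observation}\label{obs:local}
We have $\ZZ[m\theta]\cong\ZZ[x]/(f)$, where $f(x):=m^dg(x/m)$. Fix a prime $p$.
\begin{enumerate}
\item If $p\nmid m\Delta$, then $\ZZ_p[x]/(f)$ is finite \'etale over $\ZZ_p$. It therefore has an $\EE_\infty$-lift by \cite[Theorem 7.5.0.6]{HA}.
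\item The roots of $f$ are $m$ times the roots of $g$, so they have valuation at least $v_p(m)$.
\end{enumerate}
\end{observation}

\begin{theorem}\label{thm:En}
Let $n\geq1$. If $d\cdot v_p(m)\geq\frac32(n+1)$ for every prime $p$ dividing $m\Delta$, then $\ZZ[m\theta]$ has an $\EE_n$-lift.
\end{theorem}

\begin{proof}
Combine Observation \ref{obs:local}, Theorem \ref{thm:local} and Lemma \ref{lem:glue}.
\end{proof}

Every number field is generated by an algebraic integer $\theta$, and a sufficiently high power of $|\Delta|$ satisfies the hypothesis on $m$. This gives the second assertion of Theorem \ref{D}.

\subsection{Obstructions}

We will use the following calculation.

\begin{theorem}[{\cite[Theorem 1.1]{LM}}]\label{thm:LM}
Let $\cO$ be the ring of integers of a number field, with different $\mathfrak{D}$. For $i\geq1$, we have $\pi_{2i}\THH(\cO)=0$ and $\pi_{2i-1}\THH(\cO)\cong\mathfrak{D}^{-1}/i\cO$. In particular, $\pi_{2p-1}\THH(\ZZ)\cong\ZZ/p$.
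\end{theorem}

\begin{proposition}\label{prop:obstruction}
Suppose that $\ZZ[\theta]$ is integrally closed, and that some prime $p$ divides $\Delta$ but not $m$. Then $B:=\ZZ[m\theta]$ does not lift.
\end{proposition}

\begin{proof}
Since $p\nmid m$, we have $B_{(p)}=\ZZ[\theta]_{(p)}$, and $\ZZ[\theta]$ is a finite product of rings of integers. The functor $\THH$ commutes with $p$-localization and with finite products of rings. So Theorem \ref{thm:LM} gives
\begin{equation}\label{eq:even}
\pi_{2p}\THH(B)_{(p)}=0~.
\end{equation}

Suppose that $A$ is a lift of $B$, so that $B\simeq\ZZ\otimes A$ as associative ring spectra. We obtain equivalences
\begin{align}
\THH(B)&\simeq\THH(\ZZ)\otimes\THH(A)\label{eq:one}\\
&\simeq\THH(\ZZ)\otimes_\ZZ(\ZZ\otimes\THH(A))\label{eq:two}\\
&\simeq\THH(\ZZ)\otimes_\ZZ\HH(B/\ZZ)~,\label{eq:three}
\end{align}
in which
\begin{itemize}
\item equivalence \eqref{eq:one} holds because $\THH$ is symmetric monoidal,
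\item equivalence \eqref{eq:two} uses the $\ZZ$-module structure on $\THH(\ZZ)$, and
\item equivalence \eqref{eq:three} is base change for Hochschild homology.
\end{itemize}
By the K\"unneth theorem over $\ZZ$, the group $\pi_{2p}\THH(B)$ then contains
\[
\pi_{2p-1}\THH(\ZZ)\otimes\pi_1\HH(B/\ZZ)
\cong\ZZ/p\otimes\Omega^1_{B/\ZZ}
\cong\FF_p[t]/(g,g')~.
\]
This is a nonzero $p$-group because $p$ divides $\Delta$, which contradicts \eqref{eq:even}.
\end{proof}

\begin{proposition}\label{prop:Einfty}
Let $K\neq\QQ$ be a Galois number field. No order $B\subset K$ has an $\EE_\infty$-lift.
\end{proposition}

\begin{proof}
By Minkowski's theorem, some prime $p$ ramifies in $K$. As $K$ is Galois, every field factor of $K\otimes\QQ_p$ is ramified over $\QQ_p$.

Suppose that $A$ is an $\EE_\infty$-lift. For any $K(1)$-local $\EE_\infty$-ring, $\pi_0$ carries a ring endomorphism $\psi$ lifting the Frobenius modulo $p$ \cite{Hop}. We apply this to $L_{K(1)}(KU\otimes A)$, whose $\pi_0$ is $B_p:=B\otimes\ZZ_p$. The endomorphism $\psi$ is $p$-adically continuous, hence $\ZZ_p$-linear.

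Choose $N$ such that $\ker\psi^N=\ker\psi^{N+1}$, and put $C:=B_p/\ker\psi^N$. This ring is nonzero and torsion-free, and $\psi$ induces an injective endomorphism of it. So $\psi$ is an automorphism of the finite \'etale $\QQ_p$-algebra $C[1/p]$, and has finite order there. It is therefore an automorphism of $C$. Thus the Frobenius of $C/p$ is bijective, and $C$ is \'etale over $\ZZ_p$. But $C[1/p]$ is a nonzero quotient of $K\otimes\QQ_p$, and so has a ramified factor. This is a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
If every prime dividing $\Delta$ also divides $m$, then $\ZZ[m\theta]$ lifts. If $\ZZ[\theta]$ is integrally closed, then the converse holds as well.
\end{theorem}

\begin{proof}
The converse is Proposition \ref{prop:obstruction}. For the first assertion we may assume that $d\geq2$, since otherwise the ring is $\ZZ$. By Lemma \ref{lem:glue}, it suffices to lift $B_p:=\ZZ[m\theta]\otimes\ZZ_p$ for each prime $p$.
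\begin{itemize}
\item If $p\nmid m$, then also $p\nmid\Delta$, and Observation \ref{obs:local}(1) applies.
\item If $d\cdot v_p(m)\geq3$, then Observation \ref{obs:local}(2) and Theorem \ref{thm:local} apply, with $n=1$.
\end{itemize}
It remains to treat the case $d=2$ and $v_p(m)=1$, in which $B_p=\ZZ_p+p\ZZ_p[\theta]$.
\begin{itemize}
\item If $p\mid\Delta$, then $g\equiv(t-a)^2\bmod p$ for some $a\in\ZZ$. Both lower coefficients of $g(t+a)$ are divisible by $p$, so its roots have valuation at least $\frac12$. Now $B_p$ is generated by $p(\theta-a)$, whose characteristic polynomial has roots of valuation at least $\frac32$. So Theorem \ref{thm:local} applies again.
\item If $p\nmid\Delta$, then $\ZZ_p[\theta]$ is \'etale, and Corollary \ref{cor:critical} applies.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:quadratic}
A quadratic ring of discriminant $D$ lifts if and only if either $D=0$, or $D=m^2D_0$ with $D_0$ fundamental and every prime dividing $D_0$ also divides $m$. In particular, $\ZZ[x]/(x^2-c)$ lifts if and only if $c\equiv0,1\pmod4$ and no odd prime divides $c$ exactly once.
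\end{corollary}

\begin{proof}
If $D=0$, then the ring is $\ZZ[x]/(x^2)$, which lifts by Lemma \ref{lem:split}. Otherwise it is $\ZZ[m\theta]$, where $\ZZ[\theta]$ is the integrally closed quadratic ring of discriminant $D_0$. So the first assertion follows from Theorem \ref{thm:main}.

For the second assertion, we have $D=4c$, and we may assume that $c\neq0$. An odd prime $p$ divides $D_0$ but not $m$ exactly when $v_p(c)=1$. If $c\equiv1\pmod4$, then $D_0$ is odd. If $c\equiv0\pmod4$, then $m$ is even, since $v_2(D_0)\leq3$. If $c\equiv2,3\pmod4$, then $D/4$ is not a discriminant, so $m$ is odd and $D_0$ is even.
\end{proof}

\begin{example}
The ring $\ZZ[\sqrt{-27}]$ has discriminant $6^2\cdot(-3)$, and so it lifts. At the prime $3$, the lift comes from Theorem \ref{thm:local}. At the prime $2$, it is obtained from a lift of $\ZZ_2[x]/(x^2-2x)$ by descent along the spherical twist.
\end{example}

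\appendix

\section{The filtered sphere}\label{app}

Here we prove Lemma \ref{lem:gamma}. The filtration is a familiar one: it is the construction of \cite{GIKR} applied to mod $p$ homology, and it underlies the synthetic spectra of \cite{Pst} used in \cite{Bur}. The only change is that we index it by $\QQ$.

\begin{definition}
For $t\in\QQ$, we write $\tau_{\geq t}:=\tau_{\geq\lceil t\rceil}$, and we define
\[
\Gamma^t:=\Tot\left(\tau_{\geq t}\big(\FF_p^{\otimes(\bullet+1)}\big)\right)~.
\]
\end{definition}

A tensor product of an $s$-connective spectrum and a $t$-connective spectrum is $(s+t)$-connective. So $Y\mapsto\tau_{\geq *}Y$ is a laxly symmetric monoidal functor $\Sp\to\Fil$, and $\Gamma$ is a commutative algebra. For $t\leq0$, the spectrum $\Gamma^t$ is the $\FF_p$-nilpotent completion of the sphere, namely $\bS_p$.

\begin{observation}\label{obs:gr}
For $u\in\ZZ$, put $\gr^u:=\cofib(\Gamma^{u+1}\to\Gamma^u)$. This is the totalization of a cosimplicial Eilenberg--Mac\,Lane spectrum, namely the $u$-fold suspension of the cobar complex of the dual Steenrod algebra in internal degree $u$. Hence
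\[
\pi_j\gr^u\cong\Ext_{\mathcal{A}}^{u-j,\,u}(\FF_p,\FF_p)~,
\]
which is a finite group. Moreover, $\lim_u\Gamma^u=0$, because limits commute with totalization and Whitehead towers have vanishing limit.
\end{observation}

We also need the Adams vanishing line: at every prime $p$,
\begin{equation}\label{eq:adams}
\Ext_{\mathcal{A}}^{s,\,s+j}(\FF_p,\FF_p)=0\qquad\text{for } 0<j<2s-3~.
\end{equation}
See \cite[Theorem 3.4.5]{Rav}, which gives a stronger bound at odd primes.

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Since $\Gamma^t=\Gamma^{\lceil t\rceil}$, we may assume that $t$ is an integer.

For part (1), the element $p\in\pi_0\Gamma^0$ maps to zero in $\pi_0\gr^0\cong\FF_p$, so it lifts to $\pi_0\Gamma^1$. The $t$-th power of this lift is a lift of $p^t$ to $\pi_0\Gamma^t$. The claim follows because $\pi_0\Gamma^t\to\pi_0\Gamma^0=\ZZ_p$ is $\ZZ_p$-linear.

For part (2), let $u\geq t$ and put $s:=u-j$. Then $2s-3>j>0$, so $\pi_j\gr^u=0$ by \eqref{eq:adams}. By induction, $\pi_j(\Gamma^t/\Gamma^u)=0$ for all $u\geq t$. By Observation \ref{obs:gr}, we have $\Gamma^t\simeq\lim_u\Gamma^t/\Gamma^u$, and the groups $\pi_{j+1}(\Gamma^t/\Gamma^u)$ are finite. So the $\lim^1$ term in the Milnor sequence vanishes, and $\pi_j\Gamma^t=0$.
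\end{proof}

\end{document}
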